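\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A direct proof of the existence of normalized ground states for
elliptic systems with critical and subcritical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Li and Zou on positive normalized
ground states of
\[
\begin{cases}
-\Delta u+\la_1u=\mu_1|u|^{p-2}u+\beta r_1|u|^{r_1-2}|v|^{r_2}u,\\
-\Delta v+\la_2v=\mu_2|v|^{q-2}v+\beta r_2|u|^{r_1}|v|^{r_2-2}v
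\end{cases}
\quad\text{in }\R^N,\ N=3,4.
\]
They concern the mixed case, including $q=2^*$, and the purely
$L^2$-supercritical case. In each case a minimizer over a product of $L^2$-balls
is found by weak lower semicontinuity, and one elementary lemma shows that it is
a positive solution with the prescribed masses. For $r_1+r_2=2+4/N$, a minimum
in the original hypothesis has to be read as a maximum; an appendix shows that
the statement is false otherwise.

\medskip\noindent
{\bf Key words:} Elliptic system; Normalized ground state; Direct method;
Sobolev critical exponent.

\noindent
{\bf Mathematics Subject Classification:} 35J50, 35J47, 35Q55.
\end{abstract}

\section{Introduction}

Two-component Bose--Einstein condensates and interacting light beams are
modelled by Schr\"odinger systems such as
\[
\begin{cases}
i\partial_t\Phi_1+\Delta\Phi_1+\mu_1|\Phi_1|^{p-2}\Phi_1
 +\beta r_1|\Phi_1|^{r_1-2}|\Phi_2|^{r_2}\Phi_1=0,\\
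i\partial_t\Phi_2+\Delta\Phi_2+\mu_2|\Phi_2|^{q-2}\Phi_2
 +\beta r_2|\Phi_1|^{r_1}|\Phi_2|^{r_2-2}\Phi_2=0.
\end{cases}
\]
The flow conserves the mass of each component, so one looks for standing waves
$\Phi_1=e^{i\la_1t}u$, $\Phi_2=e^{i\la_2t}v$ whose masses are given in advance.
This means finding $w=(u,v)\in H:=H^1(\R^N)\times H^1(\R^N)$ and
$\la_1,\la_2\in\R$ with
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\la_1u=\mu_1|u|^{p-2}u+\beta r_1|u|^{r_1-2}|v|^{r_2}u&\text{in }\R^N,\\
-\Delta v+\la_2v=\mu_2|v|^{q-2}v+\beta r_2|u|^{r_1}|v|^{r_2-2}v&\text{in }\R^N,\\
\int u^2=a_1^2,\quad\int v^2=a_2^2.
\end{cases}
\end{equation}
Our standing assumptions, with $2^*=\frac{2N}{N-2}$ and $r=r_1+r_2$, are
\[
N\in\{3,4\},\quad\mu_1,\mu_2,\beta,a_1,a_2>0,\quad r_1,r_2>1,\quad
2<p,r<2^*,\quad2<q\le2^*.
\]
The energy is $I(w)=\frac12\int(|\nabla u|^2+|\nabla v|^2)-F_1(w)-F_2(w)-F_3(w)$,
where
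\[
F_1(w)=\frac{\mu_1}p\int|u|^p,\qquad F_2(w)=\frac{\mu_2}q\int|v|^q,\qquad
F_3(w)=\beta\int|u|^{r_1}|v|^{r_2}
\]
are $C^1$ functionals on $H$.

\begin{definition}
A solution $w$ of \eqref{sys} is a normalized ground state if $I(w)\le I(z)$ for
every solution $z$ of \eqref{sys}, whatever its multipliers. It is positive if
$u,v>0$.
\end{definition}

The problem depends on the position of $p,q,r$ relative to $\bar p=2+\frac4N$.
Gou and Jeanjean treated the case $p,q,r<\bar p$ in \cite{GJ1} and two mixed
cases in \cite{GJ2}. Supercritical exponents were considered by Bartsch,
Jeanjean and Soave \cite{BJS} and by Bartsch and Jeanjean \cite{BJ}. Following
Soave's work \cite{So} on a single equation, Li and Zou \cite{LZ} proved the two
theorems below. They analyse the Pohozaev manifold, construct special
Palais--Smale sequences, and obtain compactness from a strict comparison with
the energies of the scalar problems.

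Several authors have since relaxed the mass constraints to inequalities, an idea
of Bieganowski and Mederski \cite{BM}. Mederski and Schino \cite{MS} minimize on
the relaxed Pohozaev manifold and recover Theorem \ref{t2}(1) for more general
nonlinearities. Jeanjean, Zhang and Zhong \cite{JZZ} sharpen Theorem
\ref{t2}(2), using Palais--Smale sequences and a strict energy inequality.
Zhang, Zhong and Zhou \cite{ZZZ} find a ground state as a relaxed local
minimizer when $p=q=2^*$, $r<\bar p$ and $\beta$ is small. The case
$p,q<\bar p$, $r=2^*$ is studied in \cite{GHSZ}. The aim of this paper is a
single, shorter argument for both theorems of \cite{LZ}.

To state them, put $\gamma_s=\frac{N(s-2)}{2s}$, so that $s\gamma_s-2$ has the
sign of $s-\bar p$. Let
\begin{gather*}
\de_1=p\gamma_p,\qquad\de_2=q\gamma_q,\qquad\de_3=r\gamma_r,\\
A_1=\mu_1a_1^{p(1-\gamma_p)},\qquad A_2=\mu_2a_2^{q(1-\gamma_q)},\qquad
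A_3=\beta a_1^{r_1(1-\gamma_r)}a_2^{r_2(1-\gamma_r)},
\end{gather*}
and, when $p<\bar p<q$,
\begin{equation}\label{T}
T(a_1,a_2)=
\begin{cases}
A_3A_2^{\frac{2-\de_3}{\de_2-2}}+A_1A_2^{\frac{2-\de_1}{\de_2-2}}
 &\text{if }r<\bar p,\\[4pt]
\max\Big\{A_3,\ A_1^{\frac1{2-\de_1}}A_2^{\frac1{\de_2-2}}\Big\}
 &\text{if }r=\bar p,\\[4pt]
A_3A_1^{\frac{\de_3-2}{2-\de_1}}+A_2A_1^{\frac{\de_2-2}{2-\de_1}}
 &\text{if }r>\bar p.
\end{cases}
\end{equation}

\begin{theorem}\label{t1}
Let $p<\bar p<q\le2^*$ and $r_2<2$. There is $\alpha_0=\alpha_0(p,q,r,N)>0$ such
that \eqref{sys} has a positive normalized ground state whenever
$T(a_1,a_2)<\alpha_0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LZ} with one correction: for $r=\bar p$, the arXiv
text of \cite{LZ} prints $\min$ where \eqref{T} has $\max$. The proof given
there uses the smallness of both entries, so we take this to be a misprint. The
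correction cannot be avoided. Proposition \ref{pA} shows that the statement with
$\min$ is false, whichever of the two entries is the small one.
\end{remark}

\begin{theorem}\label{t2}
Let $\bar p<p,q,r<2^*$. Then \eqref{sys} has a positive normalized ground state
in each of the following cases:
\begin{itemize}
\item[(1)] $\beta>\beta_0$, for a suitable $\beta_0>0$ depending on the other
data;
\item[(2)] $r_1,r_2<2$, and $\beta>0$ is arbitrary.
\end{itemize}
\end{theorem}

\begin{remark}
We use the relaxation of \cite{BM,MS}. Section 3 is closest to \cite{ZZZ}, from
which it differs by a choice of radius that serves for all exponents and by the
use of convexity for the critical term. (Convexity of a critical functional is
also exploited in \cite{FFK}, for Kirchhoff problems.) The functional $J$ of
Section 4 is used by Jeanjean and Lu \cite{JL}, in the spirit of \cite{SW}, to
produce Palais--Smale sequences; here it is minimized directly. Perturbing a
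semitrivial state inside the relaxed constraint also appears in \cite{JZZ}.

The saving comes from the order of the steps. We first obtain a minimizer
without asking whether a component vanishes. Lemma \ref{key} then treats both
theorems by varying that minimizer along explicit curves. In this way we need no
Palais--Smale sequences, no manifold structure or coercivity on the Pohozaev
set, no Brezis--Lieb splitting, and no information on scalar ground states.
\end{remark}

Section 2 contains the classical tools and the common lemma. Theorem \ref{t1} is
proved in Section 3 and Theorem \ref{t2} in Section 4. Appendix A contains the
counterexample and is not used in these proofs. We write $|\cdot|_s$ for the
norm of $L^s(\R^N)$ and $|\nabla w|_2^2=|\nabla u|_2^2+|\nabla v|_2^2$.
Integrals are over $\R^N$ unless a domain is shown.

\section{Preliminaries}

We work on the closed convex set
\[
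D=\{(u,v)\in H:\ |u|_2\le a_1,\ |v|_2\le a_2\}.
\]
It is invariant under the dilations $(t\star w)(x)=t^{N/2}w(tx)$, $t>0$, and
\begin{equation}\label{fib}
I(t\star w)=\frac{t^2}2|\nabla w|_2^2-\sum_{i=1}^3t^{\de_i}F_i(w).
\end{equation}
The Gagliardo--Nirenberg--Sobolev inequality reads
$|u|_s\le C_{N,s}|\nabla u|_2^{\gamma_s}|u|_2^{1-\gamma_s}$ for $2<s\le2^*$. Put
$C_0=\max\{C_{N,p}^p,C_{N,q}^q,C_{N,r}^r\}$. Together with H\"older's inequality
$F_3(w)\le\beta|u|_r^{r_1}|v|_r^{r_2}$, it gives
\begin{equation}\label{GN}
F_i(w)\le C_0A_i|\nabla w|_2^{\de_i}\qquad(w\in D,\ i=1,2,3).
\end{equation}
We also use three classical facts.
\begin{itemize}
\item[(a)] \emph{Rearrangement} \cite{LL}. Replacing $u,v$ by the symmetric
decreasing rearrangements of $|u|,|v|$ preserves their $L^s$-norms, does not
increase $|\nabla w|_2$, and does not decrease $F_3$. So it maps $D$ into $D$
and does not increase \eqref{fib}, for any $t$.
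\item[(b)] \emph{Compactness} \cite{St}. The radial subspace of $H^1(\R^N)$
embeds compactly in $L^s(\R^N)$ for $2<s<2^*$. So $F_1$ and $F_3$, and $F_2$ if
$q<2^*$, are continuous along weakly convergent radial sequences.
\item[(c)] \emph{Pohozaev identity.} Every weak solution $z\in H$ of \eqref{sys}
satisfies
\[
P(z):=|\nabla z|_2^2-\sum_{i=1}^3\de_iF_i(z)=0.
\]
See \cite{BeL}, \cite[Theorem 2.3]{BL} for the underlying regularity, and
\cite[Introduction]{MS} for this form. We need it only to compare our solution
with the other ones.
\end{itemize}

The first lemma is essentially \cite[Lemma A.2]{Ik}. The test function method
\cite{MP} proves it directly for weak solutions.

\begin{lemma}\label{liou}
Let $0\le u\in H^1(\R^N)$ solve $-\Delta u+\la u=f$ weakly, where $f\ge0$ is
locally integrable and $f\not\equiv0$. Then $\la>0$ and $u>0$.
\end{lemma}

\begin{proof}
Take $0\le\varphi\in C_c^\infty(\R^N)$ equal to $1$ on the unit ball, and let
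$\varphi_L=\varphi(\cdot/L)$. If $\la\le0$, then, because $N\le4$,
\[
\int_{|x|<L}f\le\int(f-\la u)\varphi_L=-\int u\,\Delta\varphi_L
\le L^{\frac N2-2}|\Delta\varphi|_2\Big(\int_{|x|\ge L}u^2\Big)^{1/2}\to0
\quad\text{as }L\to\infty.
\]
This contradicts $f\not\equiv0$, so $\la>0$. The strong maximum principle
\cite[Theorem 8.19]{GT} gives $u>0$.
\end{proof}

The next lemma is the common part of the two proofs. When $\tau\equiv1$, its
hypothesis says that $w$ is a local minimizer of $I$ on $D$.

\begin{lemma}\label{key}
Let $w=(u,v)\in D$ with $u,v\ge0$. Suppose that for all $z\in D$ near $w$ there
is $\tau(z)>0$ such that
\begin{equation}\label{min}
I(\tau(z)\star z)\ge I(\tau(z)\star w),\qquad\text{and}\qquad
\tau(z)\to1\ \text{ as }z\to w.
\end{equation}
\begin{itemize}
\item[(1)] If $u\ne0$ and $r_2<2$, then $v\ne0$. If $v\ne0$ and $r_1<2$, then
$u\ne0$.
\item[(2)] If $u\ne0$ and $v\ne0$, then $w$ is a positive solution of
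\eqref{sys}, with $\la_1,\la_2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We insert curves $z_s\to w$ into \eqref{min} and write $\tau_s=\tau(z_s)$.

(1) Suppose that $u\ne0$ and $v=0$. For small $s>0$ we have $z_s=(u,su)\in D$,
and \eqref{fib} and \eqref{min} give
\[
0\le\tfrac12\tau_s^2s^2|\nabla u|_2^2-\beta\tau_s^{\de_3}s^{r_2}|u|_r^r.
\]
If $r_2<2$, this fails as $s\to0$. The other assertion is symmetric.

(2) Fix $\phi\in H^1(\R^N)$. For small $|s|$ let $z_s=(u_s,v)\in D$, where
\[
u_s=u+s\phi\quad\text{if }|u|_2<a_1,\qquad
u_s=a_1\frac{u+s\phi}{|u+s\phi|_2}\quad\text{if }|u|_2=a_1.
\]
The derivative $\dot u$ of $u_s$ at $s=0$ is $\phi$ in the first case and
$\phi-a_1^{-2}(\int u\phi)u$ in the second. Since $\tau_s\to1$,
\[
0\le\frac{\tau_s^2}2\big(|\nabla z_s|_2^2-|\nabla w|_2^2\big)
-\sum_i\tau_s^{\de_i}\big(F_i(z_s)-F_i(w)\big)=s\,I'(w)[\dot u,0]+o(s).
\]
As $s$ can have either sign, $I'(w)[\dot u,0]=0$. This is the first equation of
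\eqref{sys}, with $\la_1=0$ in the first case and $\la_1=-a_1^{-2}I'(w)[u,0]$ in
the second. Its right-hand side is at least $\mu_1u^{p-1}\not\equiv0$, so Lemma
\ref{liou} gives $\la_1>0$ and $u>0$. In particular the first case does not
occur, that is, $|u|_2=a_1$. The same argument applies to $v$.
\end{proof}

\section{The mixed exponent case}

Here $p<\bar p<q\le2^*$, so $\de_1<2<\de_2$. Set
\[
\theta=\min\{\de_i:\de_i>2\},\qquad
\e=\frac13\Big(\frac12-\frac1\theta\Big)\in\Big(0,\frac16\Big).
\]
The smallness of $T$ enters only through the following lemma.

\begin{lemma}\label{radius}
There is $\alpha_0=\alpha_0(p,q,r,N)>0$ such that, if $T(a_1,a_2)<\alpha_0$,
then some $R>0$ satisfies $C_0A_iR^{\de_i-2}\le\e$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $j=2$ if $r\le\bar p$ and $j=1$ if $r>\bar p$. Define $R$ by
$C_0A_jR^{\de_j-2}=\e$. With $\sigma_i=\frac{\de_i-2}{\de_j-2}$ we have
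\[
C_0A_iR^{\de_i-2}=C_0^{1-\sigma_i}\e^{\sigma_i}\,A_iA_j^{-\sigma_i}.
\]
If $r\ne\bar p$, the two numbers $A_iA_j^{-\sigma_i}$ with $i\ne j$ are the two
summands of $T$. If $r=\bar p$, they are at most $T^{2-\de_1}$ and $T$. The
claim follows.
\end{proof}

Assume from now on that $T(a_1,a_2)<\alpha_0$, and fix such an $R$. By
\eqref{GN},
\begin{equation}\label{small}
F_i(w)\le\e\,|\nabla w|_2^2\Big(\frac{|\nabla w|_2}R\Big)^{\de_i-2}
\qquad(0\ne w\in D,\ i=1,2,3).
\end{equation}
Let $D_R=\{w\in D:|\nabla w|_2\le R\}$ and $m=\inf_{D_R}I$.

\begin{lemma}\label{att1}
We have $-\infty<m<0$, and $m$ is attained at some $w=(u,v)$ with $u,v\ge0$.
\end{lemma}

\begin{proof}
By \eqref{GN}, $m$ is finite. If $0\ne z=(\phi,0)\in D$ and $t$ is small, then
$t\star z\in D_R$ and $I(t\star z)<0$, because $\de_1<2$. So $m<0$.

By (a) there is a minimizing sequence of nonnegative radial pairs
$w_n=(u_n,v_n)$, and we may assume $w_n\rightharpoonup w\in D_R$. If $q<2^*$,
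then (b) gives $I(w)\le m$. If $q=2^*$, we need in addition that
$E(v)\le\liminf E(v_n)$, where
$E(\psi)=\frac12|\nabla\psi|_2^2-\frac{\mu_2}q|\psi|_q^q$. In this case
$A_2=\mu_2$ and $\de_2=q\le6$. For $|\nabla\psi|_2\le R$, the H\"older and
Sobolev inequalities give
\[
E''(\psi)[h,h]=|\nabla h|_2^2-(q-1)\mu_2\int|\psi|^{q-2}h^2
\ge\big(1-5C_0A_2R^{\de_2-2}\big)|\nabla h|_2^2\ge0.
\]
Thus $E$ is convex on $\{|\nabla\psi|_2\le R\}$, and
$E(v_n)\ge E(v)+E'(v)[v_n-v]=E(v)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $w=(u,v)$ be given by Lemma \ref{att1}. If $|\nabla w|_2=R$, then
\eqref{small} gives $I(w)\ge(\frac12-3\e)R^2>0$. If $u=0$, it gives
$I(w)\ge(\frac12-\e)|\nabla v|_2^2\ge0$. Both contradict $m<0$. Hence $u\ne0$,
and $w$ is a local minimizer of $I$ on $D$. Since $r_2<2$, Lemma \ref{key} with
$\tau\equiv1$ shows that $w$ is a positive solution of \eqref{sys}.

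Let $z$ be any solution of \eqref{sys}. If $|\nabla z|_2\le R$, then
$I(z)\ge m$. If $|\nabla z|_2>R$, use (c) to write
\[
I(z)=I(z)-\frac1\theta P(z)
=3\e|\nabla z|_2^2-\sum_i\Big(1-\frac{\de_i}\theta\Big)F_i(z).
\]
The terms of the sum with $\de_i>2$ are nonpositive, by the choice of $\theta$.
There are at most two other terms, and by \eqref{small} each is at most
$\e|\nabla z|_2^2$. So $I(z)>0>m$. Therefore $w$ is a ground state.
\end{proof}

\section{The purely $L^2$-supercritical case}

Here $\bar p<p,q,r<2^*$, so every $\de_i>2$. For $z\in D\setminus\{0\}$, the
function
\[
t\mapsto\frac1t\frac d{dt}I(t\star z)
=|\nabla z|_2^2-\sum_i\de_it^{\de_i-2}F_i(z)
\]
decreases strictly from $|\nabla z|_2^2>0$ to $-\infty$, and each of its values
is continuous in $z$. So it has a unique zero $\tau(z)$, which is continuous in
$z$, and $\tau(z)=1$ if and only if $P(z)=0$. Define
\[
J(z)=\max_{t>0}I(t\star z)=I(\tau(z)\star z)>0,\qquad
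m=\inf_{D\setminus\{0\}}J.
\]
Note that $J(t\star z)=J(z)$ for all $t>0$.

\begin{lemma}\label{att2}
The infimum $m$ is attained at some $w=(u,v)$ with $u,v\ge0$ and $\tau(w)=1$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $w_n$. By (a) we may assume that it is nonnegative
and radial, and after a dilation that $|\nabla w_n|_2=1$. Along a subsequence,
$w_n\rightharpoonup w\in D$. By (b), for every $t>0$,
\[
I(t\star w)\le\frac{t^2}2-\sum_it^{\de_i}F_i(w)
=\lim_nI(t\star w_n)\le\lim_nJ(w_n)=m.
\]
If $w=0$, this would give $t^2/2\le m$ for all $t$. So $w\ne0$ and $J(w)\le m$.
Finally, replace $w$ by $\tau(w)\star w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $w$ be given by Lemma \ref{att2}. It satisfies \eqref{min}, because
\[
I(\tau(z)\star z)=J(z)\ge J(w)\ge I(\tau(z)\star w)\qquad
(z\in D\setminus\{0\}).
\]
By (c), every solution $z$ of \eqref{sys} has $I(z)=J(z)\ge m=I(w)$. In view of
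Lemma \ref{key}(2), it only remains to show that $u\ne0$ and $v\ne0$. In case
(2) this is Lemma \ref{key}(1).

In case (1), choose $R_0>0$, independent of $\beta$, with
$C_0A_iR_0^{\de_i-2}\le\frac14$ for $i=1,2$. If one component of $w$ vanishes,
we dilate $w$ to have $|\nabla w|_2=R_0$, and \eqref{GN} gives $m\ge R_0^2/4$.
On the other hand, for a fixed $(\phi,\phi)\in D\setminus\{0\}$,
\[
m\le\max_{t>0}\big(t^2|\nabla\phi|_2^2-\beta t^{\de_3}|\phi|_r^r\big)
=C\beta^{-\frac2{\de_3-2}},
\]
with $C$ independent of $\beta$. This is less than $R_0^2/4$ for large $\beta$.
\end{proof}

\appendix
\section{The condition on $T$ when $r=\bar p$}

Take $N=3$, $p=3$, $q=4$, $r_1=2$, $r_2=\frac43$ and $a_1=a_2=1$. Then
$r=\bar p$, and the two entries in \eqref{T} are $\beta$ and $\mu_1^2\mu_2$.

\begin{proposition}\label{pA}
There is an absolute constant $C$ such that, for these data, \eqref{sys} has a
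positive solution only if $\beta\le C$ and $\beta^3\mu_1^2\mu_2\le C$.
\end{proposition}

So either entry can be arbitrarily small while no positive solution exists.

\begin{proof}
Let $w=(u,v)$ be a positive solution. The right-hand sides in \eqref{sys} are
\[
f=\mu_1u^2+2\beta uv^{4/3},\qquad g=\mu_2v^3+\tfrac43\beta u^2v^{1/3}.
\]
Lemma \ref{liou} gives $\la_1,\la_2>0$. Since $f,g\in L^2$, we have
$u,v\in H^2(\R^3)$. So $u,v$ are bounded and vanish at infinity, and they are
smooth because they are positive.

We use Picone's inequality. If $\zeta>0$ is smooth and $-\Delta\zeta=V\zeta$ in
an open set, then testing with $\psi^2/\zeta$ gives
$\int V\psi^2\le\int|\nabla\psi|^2$ for Lipschitz $\psi$ with compact support in
that set. Put $V_1=f/u$, $V_2=g/v$ and
$Q_i(\psi)=\int(|\nabla\psi|^2+\la_i\psi^2)$. By density and Fatou's lemma,
\begin{equation}\label{pic}
\int V_i\psi^2\le Q_i(\psi)\qquad(\psi\in H^1(\R^3),\ i=1,2).
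\end{equation}

\emph{Step 1: after a translation, $w$ is even in each $x_j$, and
$\partial_ju,\partial_jv\le0$ for $x_j>0$.}
We use moving planes in integral form (compare \cite{BS,Te}). The non-Lipschitz
term in $g$ will be controlled by \eqref{pic}. Let $\Sigma_s=\{x_1>s\}$, and let
a superscript $s$ denote reflection in $\{x_1=s\}$. Put $y_1=(u-u^s)^+$ and
$y_2=(v-v^s)^+$ in $\Sigma_s$, extended by zero, and let
$\Omega_s=\{y_1+y_2>0\}$. Where $y_2>0$, concavity gives
\[
u^2v^{1/3}-(u^s)^2(v^s)^{1/3}
\le2uv^{1/3}y_1+\tfrac13(u^s)^2(v^s)^{-2/3}y_2.
\]
The other terms of $f$ and $g$ are estimated by the mean value theorem. As $w$
is bounded, there is $M$ independent of $s$ such that
\begin{align*}
f-f^s&\le M|w|(y_1+y_2)&&\text{where }y_1>0,\\
g-g^s&\le M|w|(y_1+y_2)+\tfrac13V_2^sy_2&&\text{where }y_2>0.
\end{align*}
Test the equations for $u-u^s$ and $v-v^s$ with $y_1$ and $y_2$, and apply
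\eqref{pic} to the reflected solution. This gives
\[
Q_1(y_1)+\tfrac23Q_2(y_2)
\le M\Big(\int_{\Omega_s}|w|^2\Big)^{1/2}|y_1+y_2|_4^2.
\]
By the Sobolev embedding there is $\eta>0$, independent of $s$, such that
$\int_{\Omega_s}|w|^2<\eta$ implies $\Omega_s=\emptyset$.

Hence $\Omega_s$ is empty for large $s$. For very negative $s$ it contains the
origin, because $u$ vanishes at infinity. So
$s_0=\sup\{s:\Omega_s\ne\emptyset\}$ is finite, and $u\le u^{s_0}$,
$v\le v^{s_0}$ in $\Sigma_{s_0}$. Both $f$ and $g$ are strictly increasing in
$u$ and in $v$. By the strong maximum principle, either $w\equiv w^{s_0}$, or
both inequalities are strict throughout $\Sigma_{s_0}$. In the second case
$\int_{\Omega_s}|w|^2\to0$ as $s\to s_0$ by dominated convergence, which
contradicts the definition of $s_0$. So $w\equiv w^{s_0}$. Since
$\Omega_s=\emptyset$ for $s>s_0$, we also have $\partial_1u,\partial_1v\le0$ in
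$\Sigma_{s_0}$. The same argument applies to $x_2$ and $x_3$.

\emph{Step 2: $\int|x|^2(\la_1u^2+\la_2v^2)\le12$.}
In $\Sigma_0$, the nonnegative functions $\phi_1=-\partial_1u$ and
$\phi_2=-\partial_1v$ satisfy
\[
-\Delta\phi_1+\la_1\phi_1=f_u\phi_1+f_v\phi_2,\qquad
-\Delta\phi_2+\la_2\phi_2=g_u\phi_1+g_v\phi_2.
\]
All four partial derivatives are positive, and $f_v=g_u$. Neither $\phi_i$
vanishes identically, so both are positive in $\Sigma_0$. Let $\chi$ be
Lipschitz with compact support in $\Sigma_0$, and put
$Q=Q_1(\chi u)+Q_2(\chi v)$. Picone's inequality for $\phi_1$ and $\phi_2$,
together with $u^2\phi_2/\phi_1+v^2\phi_1/\phi_2\ge2uv$, gives
\[
Q\ge\int\chi^2\big(f_uu^2+2f_vuv+g_vv^2\big)\ge2\int\chi^2(uf+vg).
\]
The last step is Euler's identity, since every monomial in $f$ and $g$ has
degree at least $2$. Testing \eqref{sys} with $\chi^2w$ gives
$Q=\int|\nabla\chi|^2|w|^2+\int\chi^2(uf+vg)$. Hence
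$Q\le2\int|\nabla\chi|^2|w|^2$. Taking $\chi=(\min\{x_1-\frac1n,\,n-|x|\})^+$
and letting $n\to\infty$, we obtain
\[
\int_{\Sigma_0}x_1^2(\la_1u^2+\la_2v^2)\le2\int_{\Sigma_0}|w|^2.
\]
Now use evenness, sum over the three coordinates, and recall that
$\int|w|^2=2$.

\emph{Step 3: conclusion.}
Below, $c$ and $C$ denote positive absolute constants, and
$B_i=\{|x|<\la_i^{-1/2}\}$. By Step 2, $\int_{5B_1}u^2\ge\frac12$ and
$\int_{5B_2}v^2\ge\frac12$. The weak Harnack inequality
\cite[Theorem 8.18]{GT} says that a nonnegative supersolution $\zeta$ of
$-\Delta+1$ in $\R^3$ satisfies
$\|\zeta\|_{L^2(|x|<6)}\le C\inf_{|x|<3}\zeta$. After scaling it gives
\begin{equation}\label{low}
u\ge c\la_1^{3/4}\ \text{ in }B_1,\qquad v\ge c\la_2^{3/4}\ \text{ in }B_2.
\end{equation}
Let $\Lambda=\max\{\la_1,\la_2\}$ and $B=B_1\cap B_2$. Inserting the first
Dirichlet eigenfunctions of $B_i$ and of $B$ into \eqref{pic}, we get
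\begin{equation}\label{up}
\inf_{B_i}V_i\le C\la_i,\qquad\inf_B(V_1+V_2)\le C\Lambda.
\end{equation}
In $B$ we have
\[
V_1+V_2\ge\beta\big(v^{4/3}+u^2v^{-2/3}\big)\ge\beta\max\{u,v\}^{4/3}
\ge c\beta\Lambda,
\]
so $\beta\le C$. Since $V_1\ge\mu_1u$ and $V_2\ge\mu_2v^2$, \eqref{low} and
\eqref{up} also give
\[
\mu_1^2\le C\la_1^{1/2},\qquad\mu_2\le C\la_2^{-1/2}.
\]
If $\la_1\le\la_2$, then $\mu_1^2\mu_2\le C$, and so $\beta^3\mu_1^2\mu_2\le C$.
If $\la_1>\la_2$, then in $B=B_1$
\[
V_2\ge(\mu_2v^2)^{1/4}(\beta u^2v^{-2/3})^{3/4}=(\mu_2\beta^3)^{1/4}u^{3/2}
\ge c(\mu_2\beta^3)^{1/4}\la_1^{9/8}.
\]
By \eqref{up}, $\mu_2\beta^3\le C\la_1^{-1/2}$, and again
$\beta^3\mu_1^2\mu_2\le C$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BJ} T. Bartsch, L. Jeanjean, Normalized solutions for nonlinear
Schr\"odinger systems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 148 (2018),
225--242.

\bibitem{BJS} T. Bartsch, L. Jeanjean, N. Soave, Normalized solutions for a
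system of coupled cubic Schr\"odinger equations on $\R^3$, \emph{J. Math. Pures
Appl.} 106 (2016), 583--614.

\bibitem{BeL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations, I,
\emph{Arch. Rational Mech. Anal.} 82 (1983), 313--345.

\bibitem{BM} B. Bieganowski, J. Mederski, Normalized ground states of the
nonlinear Schr\"odinger equation with at least mass critical growth,
\emph{J. Funct. Anal.} 280 (2021), 108989.

\bibitem{BL} H. Brezis, E. H. Lieb, Minimum action solutions of some vector
field equations, \emph{Comm. Math. Phys.} 96 (1984), 97--113.

\bibitem{BS} J. Busca, B. Sirakov, Symmetry results for semilinear elliptic
systems in the whole space, \emph{J. Differential Equations} 163 (2000), 41--56.

\bibitem{FFK} F. Faraci, C. Farkas, A. Krist\'aly, Energy properties of critical
Kirchhoff problems with applications, arXiv:1810.07537.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
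Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GJ1} T. Gou, L. Jeanjean, Existence and orbital stability of standing
waves for nonlinear Schr\"odinger systems, \emph{Nonlinear Anal.} 144 (2016),
10--22.

\bibitem{GJ2} T. Gou, L. Jeanjean, Multiple positive normalized solutions for
nonlinear Schr\"odinger systems, \emph{Nonlinearity} 31 (2018), 2319--2345.

\bibitem{GHSZ} Q. Guo, Q. He, W. Shuai, X. Zhong, Multiple positive solutions
with prescribed masses for a coupled Schr\"odinger system: mass mixed and
Sobolev critical coupled case, arXiv:2604.24438.

\bibitem{Ik} N. Ikoma, Compactness of minimizing sequences in nonlinear
Schr\"odinger systems under multiconstraint conditions, \emph{Adv. Nonlinear
Stud.} 14 (2014), 115--136.

\bibitem{JL} L. Jeanjean, S.-S. Lu, A mass supercritical problem revisited,
\emph{Calc. Var. Partial Differential Equations} 59 (2020), 174.

\bibitem{JZZ} L. Jeanjean, J. Zhang, X. Zhong, Normalized ground states for a
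coupled Schr\"odinger system: mass super-critical case, \emph{NoDEA} 31 (2024),
85.

\bibitem{LZ} H. Li, W. Zou, Normalized ground states for semilinear elliptic
systems with critical and subcritical nonlinearities, \emph{J. Fixed Point
Theory Appl.} 23 (2021), 43. Statements and numbering are quoted from
arXiv:2006.14387.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
2001.

\bibitem{MS} J. Mederski, J. Schino, Least energy solutions to a cooperative
system of Schr\"odinger equations with prescribed $L^2$-bounds: at least
$L^2$-critical growth, \emph{Calc. Var. Partial Differential Equations} 61
(2022), 10.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of
solutions to nonlinear partial differential equations and inequalities,
\emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{So} N. Soave, Normalized ground states for the NLS equation with
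combined nonlinearities: the Sobolev critical case, \emph{J. Funct. Anal.} 279
(2020), 108610.

\bibitem{St} W. A. Strauss, Existence of solitary waves in higher dimensions,
\emph{Comm. Math. Phys.} 55 (1977), 149--162.

\bibitem{SW} A. Szulkin, T. Weth, Ground state solutions for some indefinite
variational problems, \emph{J. Funct. Anal.} 257 (2009), 3802--3822.

\bibitem{Te} S. Terracini, On positive entire solutions to a class of equations
with a singular coefficient and critical exponent, \emph{Adv. Differential
Equations} 1 (1996), 241--264.

\bibitem{ZZZ} J. Zhang, X. Zhong, J. Zhou, Normalized solutions of coupled
Sobolev critical Schr\"odinger equations with mass subcritical couplings,
arXiv:2507.13163.

\end{thebibliography}
\end{document}
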